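# Shifted Poisson structures on maps framed along subschemes of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaide proved that maps from a $d$-fold $X$ to an $n$-shifted Poisson stack, framed along a divisor, form an $(n-d)$-shifted Poisson stack if an anticanonical section vanishes to order two along the divisor. We extend this to framings along arbitrary closed subschemes. Vanishing to order three, in the derived sense, suffices in every codimension. Order two does not suffice, already for three points in $\mathbb P^2$.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $X$ be a smooth proper connected variety of dimension $d$, with canonical bundle $\omega$. "Artin stack" means derived Artin stack locally of finite presentation over $k$. Tensor products, symmetric powers and pushforwards are derived.

For a closed subscheme $W\subset X$ and a map $f:W\to Y$ to an Artin stack, the stack of framed maps is
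$$F=\operatorname{Map}(X,Y)\times_{\operatorname{Map}(W,Y)}\{f\}.$$

### Previous results

If $\omega$ is trivial and $Y$ is $n$-shifted symplectic, then $\operatorname{Map}(X,Y)$ is $(n-d)$-shifted symplectic [PTVV]. Extending Bottacin's theorem on framed bundles on surfaces [Bo], Spaide proved the following, assuming that the relevant mapping stacks are Artin.

**Theorem** (Spaide [S]). *Let $W=D$ be an effective divisor such that $2D+E$ is anticanonical for some effective $E$. If $Y$ is $n$-shifted Poisson, then $F$ is $(n-d)$-shifted Poisson. If $Y$ is symplectic and $\operatorname{Map}(D+E,Y)\to\operatorname{Map}(D,Y)$ is étale over $f$, then $F$ is symplectic.*

Spaide defined Poisson structures as Lagrangian thickenings. Tomić [T1, T2] has since proved that this agrees with the definition of [CPTVV], and deduced the unframed Poisson mapping theorem for oriented sources. Ginzburg–Rozenblyum [GR] and Calaque–Safronov [CS] extended the symplectic theorem to forms twisted by $\omega$.

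These results do not cover framings in higher codimension. One can apply Spaide's theorem to the blow-up of a smooth centre of codimension $c$, but the anticanonical section must then vanish to order $c+1$ along the centre. We replace $c+1$ by $3$, and allow singular and non-reduced centres.

### New results

The $m$-shifted polyvectors of an Artin stack $M$ form a graded Lie algebra [CPTVV], with weight $r$ part
$$\mathfrak p(M,m)_r=R\Gamma\big(M,\operatorname{Sym}^{r+1}(\mathbb T_M[-m-1])\big)[m+1],\qquad r\ge1 .$$
Write $\langle V\rangle$ for the abelian Lie algebra $V[-1]$ placed in weight one. An *$m$-shifted Poisson structure* is a map of graded Lie algebras $\langle k\rangle\to\mathfrak p(M,m)$, in the $\infty$-categorical sense. Its weight one component is its *bivector*.

Let $Y$ be $n$-shifted Poisson with bivector $\pi$. Let $I$ be the ideal of $W$, and let $p$ denote projection along $X$. Then
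$$\mathbb T_F=p_*(I\otimes \mathrm{ev}^*\mathbb T_Y),\qquad \mathbb L_F=p_*(\omega\otimes I^\vee\otimes \mathrm{ev}^*\mathbb L_Y)[d].$$
The symmetrization of a section $s$ of $\omega^{-1}\otimes I\otimes I$ is a map $s^\sharp:\omega\otimes I^\vee\to I$. It defines a bivector $\Pi_s$ on $F$ by
$$\Pi_s^\sharp=p_*(s^\sharp\otimes\pi^\sharp):\mathbb L_F\to\mathbb T_F[d-n].$$

**Theorem A.** *Let $D\ge0$ be a divisor on $X$, and let $Z\subset X$ be any closed subscheme, with ideal $J$. Let $W$ be the subscheme with ideal $I=J(-D)$. Let $Y$ be an $n$-shifted Poisson Artin stack, fix $f:W\to Y$, and assume that $F$ is an Artin stack. Put*
$$V=R\Gamma\big(X,\ \omega^{-1}(-2D)\otimes J^{\otimes3}\big).$$
*Then there is a map of graded Lie algebras $\langle V\rangle\to\mathfrak p(F,n-d)$ whose weight one component is $s\mapsto\Pi_s$. In particular, each $s\in H^0(V)$ gives an $(n-d)$-shifted Poisson structure on $F$ with bivector $\Pi_s$.*

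Here $s$ is viewed as a section of $\omega^{-1}\otimes I\otimes I$ by mapping one factor $J$ to $\mathcal O_X$. Since $\langle V\rangle$ is abelian, the theorem also says that these Poisson structures are compatible with one another.

**Corollary B.** *Keep the notation of Theorem A.*

1. *Suppose that each connected component of $Z$ is one of the following:*
   - *a finite scheme;*
   - *a local complete intersection of dimension $\le1$ or of codimension $\le2$;*
   - *the zero scheme of a regular section of a vector bundle on a neighbourhood of that component.*

   *Then every section of $\omega^{-1}(-2D)\otimes J^3$, with $J^3$ the ordinary cube, lifts to $H^0(V)$ and so gives a Poisson structure. This covers every smooth $Z$ when $d\le4$.*
2. *Let $Z=\emptyset$, let $Y$ be symplectic, and let $s$ have anticanonical divisor $2D+E$. The structure is symplectic if and only if $R\Gamma(E,g^*\mathbb T_Y(-D))=0$ at every point $g$ of $F$.*
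3. *For even $j$, each class in $H^j(V)$ gives an $(n-d-j)$-shifted Poisson structure on $F$.*

The case $Z=\emptyset$ recovers both assertions of Spaide's theorem.

**Theorem C.** *The exponent $3$ cannot be replaced by $2$. Let $W=Z$ be the three coordinate points of $\mathbb P^2$. Let $Y=BSL_2$ with its $2$-shifted symplectic structure, let $f$ be trivial, and let $s=xyz\in H^0(\omega^{-1}\otimes J^2)$. Then $s$ lifts uniquely to $H^0(\omega^{-1}\otimes\operatorname{Sym}^2J)$, and no Poisson structure on $F$ has bivector $\Pi_s$.*

**Example.** Let $Z$ be the set of coordinate points of $\mathbb P^d$, $d\ge3$, and let $s=x_0\cdots x_d$. Then vector bundles framed at $Z$ form a $(2-d)$-shifted Poisson stack. The divisor of $s$ is reduced, and no nonzero anticanonical section vanishes to order $d+1$ along $Z$, so blowing up does not give this structure. It is nonzero. Indeed, at a bundle $\mathcal E$ its bivector projects to multiplication by $s$ from $R\Gamma(\omega\otimes\mathcal End\,\mathcal E)$ to $R\Gamma(\mathcal End\,\mathcal E)$, which is nonzero on $H^0$ for $\mathcal E=\mathcal O\oplus\mathcal O(d+1)$.

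I do not claim that $3$ is optimal in each fixed codimension $\ge3$. Nor do I compare the higher homotopies of these structures with Spaide's when $Z=\emptyset$.

### Method and credits

Section 3 contains the main new step. It frames a Poisson algebra by obstruction theory in a universal category, where the obstructions vanish for degree reasons. The count of Lie words used there is familiar from hairy graph complexes [FTW].

Section 4 integrates $\omega$-twisted polyvectors over $X$. It uses the classical view of polyvectors as Hamiltonians on a shifted cotangent bundle [Ro], which also underlies [T1]. Johnson-Freyd [JF] has another approach to Poisson integration, and [T2] announces one by Melani and Pourcelot.

Section 5 passes to stacks by formal localization [CPTVV], in the filtered form of [T2]. Lemma 5.1 is analogous to a result of Francis–Gwilliam–Kaipa for Betti sources [FGK].

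## 2. Polyvectors in tensor categories

A *tensor category* is a presentably symmetric monoidal stable $k$-linear $\infty$-category. *Tensor functors* are $k$-linear, symmetric monoidal and colimit-preserving. A *line object* is the image of the standard character under a tensor functor from $\operatorname{Rep}\mathbb G_m$.

Degrees are cohomological, and $\operatorname{Hom}$ is the mapping complex. As in [CPTVV, §1], formulas are read in strict cofibrant models. Koszul signs are suppressed.

For a map $R\to A$ of commutative algebras in a tensor category $\mathcal C$, put
$$\operatorname{Pol}(A/R,n)=\bigoplus_{q\ge0}\underline{\operatorname{Hom}}_A\big(\operatorname{Sym}_A^q(\mathbb L_{A/R}[n+1]),A\big).$$
This is a graded Poisson algebra under the Schouten bracket, which has degree $-n-1$ and weight $-1$. Let $\mathfrak p(A/R,n)$ be the graded Lie algebra whose weight $r\ge1$ part is $\operatorname{Pol}(A/R,n)_{r+1}[n+1]$. We omit $R$ when $R=\mathbf 1$.

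We use three standard properties [CPTVV, §1.4; Me; MS].

**(P1)** A tensor functor $\Phi$ induces a Lie map $\Phi\,\mathfrak p(A/R,n)\to\mathfrak p(\Phi A/\Phi R,n)$, by applying $\Phi$ to multiderivations.

**(P2)** Forgetting $R$-linearity is a Lie map $\mathfrak p(A/R,n)\to\mathfrak p(A,n)$.

**(P3)** Let $\ell$ be a line object. A Lie map $\langle\ell\rangle\to\mathfrak p(A,n)$ makes $A$ an *$\ell$-twisted Poisson algebra*, with bracket $\ell\otimes A\otimes A\to A[-n]$. Conversely, such a bracket gives such a Lie map. Both constructions preserve the bivector.

The twist in (P3) only records a grading. The Lie map gives $L_\infty$-brackets which are multiderivations, the $(r+1)$-ary one having weight $r$. Melani's quasi-isomorphism from the operad of such structures to the Poisson operad $\mathbb P_{n+1}$ respects this weight.

**Lemma 2.1.** *Let $\mathfrak g\to\mathfrak g'$ be a map of Lie algebras in weights $\ge1$, with fibre $\mathfrak h$. Let $\alpha:\langle U\rangle\to\mathfrak g'$ be a Lie map. If $H^2\operatorname{Hom}(U^{\otimes r},\mathfrak h_r)=0$ for all $r\ge2$, then any lift of the weight one component of $\alpha$ extends to a lift of $\alpha$.*

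*Proof.* The Koszul resolution of $\langle U\rangle$ is quasi-free on $\bigoplus_{r\ge1}(\operatorname{Sym}^rU)[-1]$. So Lie maps $\langle U\rangle\to\mathfrak g$ are Maurer–Cartan elements of $\prod_r\operatorname{Hom}(\operatorname{Sym}^rU,\mathfrak g_r)$. Solve the Maurer–Cartan equation weight by weight. The obstruction in weight $r$ lies in $H^2\operatorname{Hom}(\operatorname{Sym}^rU,\mathfrak h_r)$, a summand of the group assumed to vanish. ∎

## 3. Framing a Poisson algebra

Let $B$ be a commutative algebra in $\mathcal C$ which is dualizable as an object, and put $J=\operatorname{fib}(\mathbf 1\to B)$.

The functor $-\otimes B$ on commutative algebras has a left adjoint $A\mapsto A^B$. It sends $\operatorname{Sym}N$ to $\operatorname{Sym}(N\otimes B^\vee)$, so it commutes with tensor functors. The map $A\to A\otimes B$ induces $A^B\to A$. Testing on square-zero extensions gives $\mathbb L_{A^B}\otimes_{A^B}A\simeq\mathbb L_A\otimes B^\vee$, and hence
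$$\mathbb L_{A/A^B}\simeq\mathbb L_A\otimes J^\vee. \tag{3.1}$$

A *framing* is an algebra map $\varphi:A\to B$, or equivalently $A^B\to\mathbf 1$. The *framed algebra* is $A_\varphi=A\otimes_{A^B}\mathbf 1$. It satisfies
$$\operatorname{Map}(A_\varphi,R)=\operatorname{Map}(A,R)\times_{\operatorname{Map}(A,R\otimes B)}\{\varphi\}.\tag{3.2}$$

**Proposition 3.1.** *Let $A$ be an $\ell$-twisted Poisson algebra with bivector $\pi$. Assume one of the following.*

*(a) $\Lambda=J^{\otimes3}$.*

*(b) $\Lambda=J^{\otimes2}$, and $B$ is the image of $k[t]/(t)$ under a tensor functor $\operatorname{QCoh}(\mathbb A^1/\mathbb G_m)\to\mathcal C$.*

*Then for every framing $\varphi$ there is a Lie map $\langle\Lambda\otimes\ell\rangle\to\mathfrak p(A_\varphi,n)$. Its weight one component is $\Lambda\to J^{\otimes2}$ followed by the symmetrization of $\mathrm{id}_{J\otimes J}\otimes\pi$.*

*Proof.* By (P1) for base change along $A^B\to\mathbf 1$, it suffices to construct such a map into $\mathfrak p(A/A^B,n)$. We seek it as a lift, along (P2), of
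$$\langle\Lambda\otimes\ell\rangle\to\langle\ell\rangle\to\mathfrak p(A,n).$$
The stated formula is a lift in weight one.

Put $q=r+1$ and $K_q=\operatorname{fib}(J^{\otimes q}\to\mathbf 1)$. By (3.1), the complex $\operatorname{Hom}((\Lambda\otimes\ell)^{\otimes r},\mathfrak h_r)$ of Lemma 2.1 is a retract of
$$C_r=\operatorname{Hom}_A\big(\Lambda^{\otimes r}\otimes\ell^r\otimes(\mathbb L_A[1])^{\otimes_Aq},\ K_q\otimes A\big)[1-nr].$$
By (P1), we may replace $\mathcal C$ by any tensor category containing data that map to the given data. We choose one in which $H^2(C_r)=0$.

**Case (b).** Work in $\operatorname{QCoh}(\mathbb A^1/\mathbb G_m)\otimes\mathcal C$, with $B$ in the first factor and $A$ in the second. Then $\Lambda^{\otimes r}=(t^{2r})$ is a compact object of the first factor, and $K_q=k[t]/(t^{r+1})[-1]$. Since $2r\ge r+1$, the graded module $k[t]/(t^{r+1})$ vanishes in weight $2r$. Thus $\operatorname{Hom}(\Lambda^{\otimes r},K_q)=0$, and $C_r=0$.

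**Case (a).** We construct a category for $B$ and a category for $A$.

*Step 1: the algebra $B$.* Let $\mathcal P\subset\mathcal C$ be the full subcategory of finite tensor products of $B$ and $B^\vee$. Regard it only as a symmetric monoidal $\infty$-category, forgetting linearity. Let $\mathcal K=\operatorname{Fun}(\mathcal P^{op},\operatorname{Mod}_k)$, with Day convolution. The inclusion of $\mathcal P$ extends to a tensor functor $\mathcal K\to\mathcal C$.

The linearized Yoneda embedding is symmetric monoidal. So $B$ lifts to a dualizable commutative algebra in $\mathcal K$, still denoted $B$. Its tensor powers are compact, and
$$\operatorname{Hom}_{\mathcal K}(B^{\otimes a},B^{\otimes b})=C_*\big(\operatorname{Map}_{\mathcal P}(B^{\otimes a},B^{\otimes b});k\big)$$
lies in degrees $\le0$. Form $J$ and $K_q$ in $\mathcal K$.

Multiplication splits the $B$-linear map $B\to B\otimes B$. Hence its cofibre $B\otimes J[1]$ is a $B$-linear retract of $B\otimes B$. Taking tensor powers over $B$ shows that, for any $B$-module $N$, the complex $\operatorname{Hom}(J^{\otimes w},N)$ is a retract of $\operatorname{Hom}(B^{\otimes w},N)[w]$. Therefore $\operatorname{Hom}_{\mathcal K}(J^{\otimes w},B^{\otimes b})$ lies in degrees $\le-w$ whenever $b\ge1$.

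The object $J^{\otimes q}$ is the total fibre of the cube $T\mapsto B^{\otimes T}$, for $T\subset\{1,\dots,q\}$. So $K_q$ is an iterated extension of objects $B^{\otimes b}[-b]$ with $1\le b\le q$. We conclude that
$$\operatorname{Hom}_{\mathcal K}(J^{\otimes w},K_q)\ \text{ lies in degrees }\le q-w.\tag{3.3}$$

*Step 2: the algebra $A$.* Grade the unital operad $\mathbb P_{n+1}$ by the number of brackets. Let $\mathcal U$ be the tensor category of graded right modules over it. It contains a line object $\ell$ and the universal $\ell$-twisted Poisson algebra $A$, which is the operad itself. Evaluation on the given algebra is a tensor functor $\mathcal U\to\mathcal C$ (see [Fr]).

The objects $\ell^r\otimes A^{\otimes a}$ are compact. The complex $\operatorname{Hom}_{\mathcal U}(\ell^r\otimes A^{\otimes a},A)$ is the span of the multilinear Poisson monomials in $a$ variables with $r$ brackets, placed in degree $-nr$.

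Let $\bar A=\operatorname{cofib}(\mathbf 1\to A)$. Then $\operatorname{Hom}_{\mathcal U}(\ell^r\otimes\bar A^{\otimes a},A)$ is the total fibre of the cube obtained by setting subsets of the variables equal to $1$.

A Poisson monomial is a product of Lie words. Decompose the span of the monomials according to the set $T$ of variables that occur in words of length $\ge2$. Setting $x_i=1$ kills the summands with $i\in T$ and maps the other summands isomorphically. The total fibre is therefore the summand in which $T$ contains all the variables. A word of length $j\ge2$ has $j-1\ge j/2$ brackets. Hence
$$\operatorname{Hom}_{\mathcal U}(\ell^r\otimes\bar A^{\otimes a},A)\ \text{ lies in degree }-nr,\text{ and vanishes for }a>2r.\tag{3.4}$$

*Step 3: the degree count.* Work in $\mathcal K\otimes\mathcal U$. In characteristic zero, $\mathbb L_A[1]$ is an $A$-linear retract of the Hochschild complex $A\otimes_{A\otimes A}A$. It is the Harrison summand of the Hodge decomposition [L, §4.5]. That decomposition is defined by idempotents in the group algebras $\mathbb Q[S_a]$, so it is valid in any tensor category.

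The skeletal filtration of the Hochschild complex has graded pieces $A\otimes\bar A^{\otimes a}[a]$. So its $q$-th tensor power over $A$ has an exhaustive increasing filtration whose $a$-th graded piece is a finite sum of copies of $A\otimes\bar A^{\otimes a}[a]$.

By compactness and the Künneth formula, $C_r$ is thus a retract of the limit of a tower whose layers are finite sums of
$$\operatorname{Hom}_{\mathcal K}(J^{\otimes3r},K_q)\otimes\operatorname{Hom}_{\mathcal U}(\ell^r\otimes\bar A^{\otimes a},A)\,[1-nr-a].$$
By (3.4), only $a\le2r$ contributes, so the tower is finite. By (3.3) and (3.4), each layer lies in degrees at most
$$(r+1-3r)-nr-(1-nr-a)=a-2r\le0 .$$
Hence $H^2(C_r)=0$, and Lemma 2.1 applies. ∎

## 4. Integration of polyvectors

### Polyvectors as Hamiltonians

Let $Q=\operatorname{Sym}_RN$ be graded with $R$ in weight zero and $N$ in weight one. Let $\mathsf e$ be its Euler derivation. Write $\operatorname{DR}(Q)$ for the Hodge-complete de Rham complex, and $F^\bullet$ for its Hodge filtration.

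By Cartan's formula for $\mathsf e$, the complex $\operatorname{DR}(Q)$ is acyclic in each weight $w\ge1$. So there are fibre sequences
$$Q_w\xrightarrow{\ \mathrm d\ }(\mathbb L_Q)_w\xrightarrow{\ \mathrm d\ }F^2\operatorname{DR}(Q)_w[2],\tag{4.1}$$
in which the first map is split by $w^{-1}\iota_{\mathsf e}$.

For $w=1$ the complementary summand is $N\otimes_R\mathbb L_R$. Thus closed 2-forms of weight one and degree $m$ correspond to sections $\theta$ of $N\otimes_R\mathbb L_R[m]$, by $\eta=\mathrm d\theta$ and $\theta=\iota_{\mathsf e}\eta_2$. Here $\eta_2$ is the underlying 2-form.

Now let $\mathbb L_A$ be dualizable. Put $m=n+1$ and
$$P=\operatorname{Pol}(A,n)=\operatorname{Sym}_A(\mathbb T_A[-m]).$$
The identity of $\mathbb T_A$ gives the Liouville form $\theta_A$. Put $\eta_A=\mathrm d\theta_A$.

For a Lie algebra $\mathfrak a$ in weights $\ge1$, let $\operatorname{Rep}\mathfrak a$ be the tensor category of graded $\mathfrak a$-modules in $\mathcal C$. Let $\operatorname{Act}(\mathfrak a)$ be the space of lifts of the pair $(P,\eta_A)$ to a commutative algebra with closed 2-form in $\operatorname{Rep}\mathfrak a$.

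**Lemma 4.1.** *There is a natural equivalence $\operatorname{Map}(\mathfrak a,\mathfrak p(A,n))\simeq\operatorname{Act}(\mathfrak a)$. If $a\in\mathfrak a_r$ acts by the derivation $\xi$, the corresponding Lie map sends $a$ to $(r+1)^{-1}\iota_{\mathsf e}\iota_\xi(\eta_A)_2$.*

*Proof.* The cotangent complex of $P$ is an extension of $P\otimes_A\mathbb T_A[-m]$ by $P\otimes_A\mathbb L_A$. The Schouten bracket vanishes on the latter and pairs the two perfectly. So, with the adjoint action, $P$ is a nondegenerate Poisson algebra in $\operatorname{Rep}\mathfrak p(A,n)$.

A nondegenerate Poisson structure $\sigma$ determines a closed 2-form, by [CPTVV, §1.4]. Explicitly, $\mathrm dx\mapsto[\sigma,x]$ identifies the de Rham complex with the Poisson complex, and one takes the preimage of $\sigma$. This formula is homogeneous, so here it gives an invariant closed form of weight one. Its contraction with $\mathsf e$ is $\theta_A$, so the form is $\eta_A$. We obtain a point of $\operatorname{Act}(\mathfrak p(A,n))$, and by restriction a natural map
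$$\operatorname{Map}(\mathfrak a,\mathfrak p(A,n))\to\operatorname{Act}(\mathfrak a).$$

Both sides take colimits in $\mathfrak a$ to limits. For the right side, $\operatorname{Rep}(-)$ takes colimits to limits of tensor categories over graded objects of $\mathcal C$. Algebras with closed forms are compatible with such limits, because each $\operatorname{DR}/F^i$ commutes with tensor functors. We may therefore assume that $\mathfrak a$ is free on an object $U$ of weight $r\ge1$.

An action on $P$ is then a map $U\to\operatorname{Der}(P)_r$. A lift of $\eta_A$ is a null-homotopy of its composite with the Lie derivative
$$\operatorname{Der}(P)_r\to F^2\operatorname{DR}(P)_{r+1}[m+2],\qquad \xi\mapsto L_\xi\eta_A.\tag{4.2}$$
Write $\eta_A=\eta_2+\eta_{\ge3}$. By Cartan's formula, $\xi\mapsto\iota_\xi\eta_{\ge3}$ is a homotopy between (4.2) and $\xi\mapsto\mathrm d\iota_\xi\eta_2$. Contraction with $\eta_2$ identifies $\operatorname{Der}(P)_r$ with $(\mathbb L_P)_{r+1}[m]$.

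By (4.1), the map $\xi\mapsto(r+1)^{-1}\iota_{\mathsf e}\iota_\xi\eta_2$ thus identifies the fibre of (4.2) with $P_{r+1}[m]=\mathfrak p(A,n)_r$. The comparison map sends a polyvector $H$ to a point of this fibre lying over $\xi=[H,-]$. Since $\iota_\xi\eta_2=\mathrm dH$, the identification sends this point back to $H$. So the comparison map is an equivalence, and the formula follows. ∎

### Integration over $X$

Put $\mathcal C_X=\operatorname{QCoh}(X)\otimes\mathcal C$. The adjunctions of Serre duality are $k$-linear and preserve colimits, so they persist after tensoring with $\mathcal C$. Thus $p^*:\mathcal C\to\mathcal C_X$ has right adjoint $p_*$ and left adjoint $p_+=p_*(\omega\otimes-)[d]$. There is a trace $\int:p_*(\omega\otimes p^*N)\to N[-d]$.

On commutative algebras, $p^*$ has a left adjoint $p_\#$, the Weil restriction. It sends $\operatorname{Sym}N$ to $\operatorname{Sym}p_+N$, and so commutes with tensor functors in $\mathcal C$.

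For $R=p_\#A$, let $\mathrm{ev}^*$ denote base change along the unit $A\to p^*R$. The universal properties give
$$\mathbb L_R=p_+\mathrm{ev}^*\mathbb L_A,\qquad p_\#\operatorname{Sym}_AN=\operatorname{Sym}_R(p_+\mathrm{ev}^*N).$$
If $\mathbb L_A$ is dualizable, then so is $\mathbb L_R$, with dual $\mathbb T_R=p_*\mathrm{ev}^*\mathbb T_A$.

**Proposition 4.2.** *Let $A$ be a commutative algebra in $\mathcal C_X$ with $\mathbb L_A$ dualizable. There is a map of graded Lie algebras*
$$\tau:\bigoplus_{r\ge1}p_*\big(\omega^{-r}\otimes\mathfrak p(A,n)_r\big)\longrightarrow\mathfrak p(p_\#A,n-d)$$
*which sends $H$ to the multilinear form $(\alpha_0,\dots,\alpha_r)\mapsto\int H(\alpha_0,\dots,\alpha_r)$ on $p_*(\omega\otimes\mathrm{ev}^*\mathbb L_A)[d]$.*

*Proof.* Tensoring the weight $w$ part with $\omega^{-w}$ is a symmetric monoidal autoequivalence of graded objects in $\mathcal C_X$. Since $p_*$ is lax symmetric monoidal, the source of $\tau$ is a Lie algebra $\mathfrak a$.

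Apply this autoequivalence to the action of $\mathfrak p(A,n)$ on $(P,\eta_A)$, and restrict the action to $p^*\mathfrak a$ along the counit. We get the algebra
$$P'=\operatorname{Sym}_A(\omega^{-1}\otimes\mathbb T_A[-m])$$
in $\operatorname{Rep}(p^*\mathfrak a)=(\operatorname{Rep}\mathfrak a)_X$, with an invariant $\omega$-valued closed form $\eta_A$.

Set $Q=p_\#P'$, an algebra in $\operatorname{Rep}\mathfrak a$. The unit induces compatible maps $\operatorname{DR}(P')/F^i\to p^*(\operatorname{DR}(Q)/F^i)$. Applying the trace and taking the limit over $i$ gives an invariant closed 2-form $\eta'=\int\mathrm{ev}^*\eta_A$ on $Q$, of weight one and degree $m-d$.

Now forget the action. With $R=p_\#A$, we have
$$Q=\operatorname{Sym}_R(\mathbb T_R[d-m])=\operatorname{Pol}(R,n-d),\qquad \eta'=\mathrm d\!\int\mathrm{ev}^*\theta_A .$$
The tensor $\int\mathrm{ev}^*\theta_A$ is the Serre pairing between $p_*(\omega\otimes\mathrm{ev}^*\mathbb L_A)$ and $p_*\mathrm{ev}^*\mathbb T_A$. This is the duality between $\mathbb L_R[-d]$ and $\mathbb T_R$, so the tensor is $\theta_R$. Hence $\eta'\simeq\eta_R$.

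Lemma 4.1, applied to $R$, now gives $\tau$. The unit $P'\to p^*Q$ intertwines the actions and the Euler derivations. The formula of Lemma 4.1 therefore gives
$$\tau(H)=\int\mathrm{ev}^*\big((r+1)^{-1}\iota_{\mathsf e}\,\mathrm dH\big)=\int\mathrm{ev}^*H,$$
which is the stated multilinear form. ∎

## 5. Proof of Theorem A

### Formal localization

We recall the definition of polyvectors on an Artin stack $M$ from [CPTVV, §§2–3]. As in [T2], we use complete filtered complexes in place of graded mixed ones.

Consider pairs $(S,y)$, where $S$ is a derived affine scheme almost of finite presentation, $S_0=S_{\rm red}$, and $y:S_0\to M$. Put
$$\mathbb D(S)=\operatorname{DR}(S_0/S),\qquad\mathcal B_M(S,y)=\operatorname{DR}(S_0/S\times M).$$
Their associated gradeds are the symmetric algebras on $\mathbb L_{S_0/S}[-1]$ and $\mathbb L_{S_0/S\times M}[-1]$. Let $\mathcal C^M$ be the limit, over all $(S,y)$, of the categories of complete filtered $\mathbb D(S)$-modules.

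Consider the tensor functor $\rho_S=\operatorname{gr}(-)\otimes_{\operatorname{gr}\mathbb D(S)}\mathcal O(S_0)$. By completeness and the graded Nakayama lemma, it is conservative on modules whose associated graded lies in weights $\ge0$. The transitivity triangle gives a natural equivalence
$$\rho_S\mathcal B_M\simeq\operatorname{Sym}(y^*\mathbb L_M),\quad\text{with }y^*\mathbb L_M\text{ in weight one}.\tag{5.1}$$
It follows that $\mathcal B_M$ is compatible with base change, and so is an algebra in $\mathcal C^M$. Its cotangent complex has associated graded $\operatorname{gr}\mathcal B_M\otimes y^*\mathbb L_M$, and so is dualizable.

By definition, $\mathfrak p(M,n)$ consists of the global sections of the Tate realization $\operatorname{colim}_iF^{-i}$ of $\mathfrak p(\mathcal B_M,n)$. The description in §1 comes from the identification of $\mathbb T_M$ with the realization of $\mathbb T_{\mathcal B_M}$, which is natural in $M$.

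The associated graded of $\mathfrak p(\mathcal B_M,n)_r$ lies in weights $\ge-(r+1)\ge-2r$. So its Tate realization is $F^{-2r}$. Let $\ell$ be the line object that shifts the filtration so that $\operatorname{Hom}(\ell,-)$ computes global sections of $F^{-2}$. Then, as graded Lie algebras,
$$\mathfrak p(M,n)_r=\operatorname{Hom}_{\mathcal C^M}\big(\ell^r,\mathfrak p(\mathcal B_M,n)_r\big).\tag{5.2}$$
In particular, a Poisson structure on $M$ is an $\ell$-twisted Poisson structure on $\mathcal B_M$, as observed in [T2].

### The framed mapping stack

Let $(S,g)$ be a pair for $F$, and write $g$ also for the underlying map $X\times S_0\to Y$. Let $U\subset X$ be an affine open. Since $U$ is smooth, $(U\times S)_{\rm red}=U\times S_0$ and $\mathbb D(U\times S)=\mathcal O(U)\otimes\mathbb D(S)$. Restriction to the pairs $(U\times S,g)$ therefore defines a tensor functor
$$\mathcal C^Y\longrightarrow\lim_{U,(S,g)}\operatorname{Mod}_{\mathcal O(U)\otimes\mathbb D(S)}=(\mathcal C^F)_X .$$
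The equality uses Zariski descent and the dualizability of $\operatorname{QCoh}(X)$.

Let $\mathcal A$ be the image of $\mathcal B_Y$. It is an $\ell$-twisted Poisson algebra with dualizable cotangent complex, and
$$\mathcal A(U,S,g)=\operatorname{DR}(U\times S_0/U\times S\times Y).$$

By the definition of $F$, there is a commutative square over $X$:
$$\begin{array}{ccc}W\times F&\longrightarrow&W\\ \downarrow&&\quad\downarrow{\scriptstyle\text{graph of }f}\\ X\times F&\xrightarrow{(\mathrm{pr},\,\mathrm{ev})}&X\times Y.\end{array}$$
Restrict it to $U$ and multiply by $S$. Take the relative de Rham algebras of the maps from $(W\cap U)\times S_0$ to the top row and from $U\times S_0$ to the bottom row. This gives a commutative square of algebras in $(\mathcal C^F)_X$:
$$\begin{array}{ccc}\mathcal A&\xrightarrow{\ \varphi\ }&\mathcal O_W\\ \downarrow&&\downarrow\\ p^*\mathcal B_F&\longrightarrow&\mathcal O_W\otimes p^*\mathcal B_F .\end{array}$$
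Since $X$ is smooth, $\mathcal O_W$ is dualizable. By (3.2) and adjunction, we obtain a map $p_\#\mathcal A_\varphi\to\mathcal B_F$.

**Lemma 5.1.** *The map $p_\#\mathcal A_\varphi\to\mathcal B_F$ is an equivalence.*

*Proof.* The associated gradeds of both sides lie in weights $\ge0$, so it suffices to apply each $\rho_S$. This functor commutes with $p_\#$ and with framing.

By (5.1), $\mathcal A$ becomes $\operatorname{Sym}(g^*\mathbb L_Y)$ on $X\times S_0$. The framing becomes the augmentation, since its target has weight zero. Hence $p_\#\mathcal A_\varphi$ becomes
$$\operatorname{Sym}\big(p_+(I^\vee\otimes g^*\mathbb L_Y)\big).$$
Also by (5.1), $\mathcal B_F$ becomes $\operatorname{Sym}(g^*\mathbb L_F)$.

By naturality of (5.1), the map on generators is dual to the derivative of evaluation, $g^*\mathbb T_F\to p_*(I\otimes g^*\mathbb T_Y)$. This is an equivalence, because $g^*\mathbb T_F$ is the fibre of $p_*g^*\mathbb T_Y\to p_*(\mathcal O_W\otimes g^*\mathbb T_Y)$. ∎

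### Conclusion

We frame in two stages. Let $\varphi_D:\mathcal A\to\mathcal O_D$ be the restriction of $\varphi$, and put $\mathcal A_1=\mathcal A_{\varphi_D}$. The divisor $D$ is classified by a map $X\to\mathbb A^1/\mathbb G_m$. So Proposition 3.1(b) and (P3) make $\mathcal A_1$ a Poisson algebra twisted by the line object $\mathcal O(-D)\otimes\ell$.

The fibre of $\mathcal O_X\to\mathcal O_Z\times_{\mathcal O_Z\otimes\mathcal O_D}\mathcal O_D$ is $J\otimes\mathcal O(-D)=I$. Hence
$$\mathcal O_W\simeq\mathcal O_Z\times_{\mathcal O_Z\otimes\mathcal O_D}\mathcal O_D.$$
By (3.2), $\varphi$ therefore induces a framing $\psi:\mathcal A_1\to\mathcal O_Z$. Tensoring this fibre product with a test algebra and using (3.2) again gives $(\mathcal A_1)_\psi\simeq\mathcal A_\varphi$.

Proposition 3.1(a), applied to $\mathcal A_1$ with $B=\mathcal O_Z$, gives a Lie map
$$\big\langle J^{\otimes3}\otimes\mathcal O(-2D)\otimes\ell\big\rangle\to\mathfrak p(\mathcal A_\varphi,n).$$
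The factor $\mathcal O(-2D)$ appears because the twist supplied by Proposition 3.1(b) is $\Lambda\otimes\ell$, where $\Lambda$ is the square of the ideal of $D$. That is, the line object twisting $\mathcal A_1$ is precisely $\mathcal O(-D)^{\otimes 2}\otimes\ell$, with one factor $\mathcal O(-D)$ for each argument of the bracket.

By (3.1), $\mathcal A_\varphi$ has dualizable cotangent complex. Tensor the weight $r$ part with $\omega^{-r}$, apply $p_*$, and compose with the map $\tau$ of Proposition 4.2. By Lemma 5.1, we obtain a Lie map
$$\langle V\otimes\ell\rangle\to\mathfrak p(\mathcal B_F,n-d).$$
By (5.2), this is a Lie map $\langle V\rangle\to\mathfrak p(F,n-d)$.

In weight one, the two applications of Proposition 3.1 send $s$ to the symmetrization of $s\otimes\pi$, with $s$ viewed in $\omega^{-1}\otimes I\otimes I$. The map $\tau$ integrates this tensor over $X$. The result is $\Pi_s$. ∎

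## 6. Proof of Corollary B

**(1)** The complex $\operatorname{Sym}^3J$ is a summand of $J^{\otimes3}$. Let $N=\operatorname{fib}(\operatorname{Sym}^3J\to J^3)$. Its cohomology sheaves lie in degrees $\le0$ and are supported on $Z$. The obstruction to lifting a section lies in $H^1(X,\omega^{-1}(-2D)\otimes N)$, and can be examined near each connected component of $Z$ separately.

For a finite component, this group is zero.

For a local complete intersection, $\mathcal H^0(\operatorname{Sym}^3J)=J^3$, so $N$ lies in degrees $\le-1$. The group therefore vanishes in dimension $\le1$. In codimension one, $N=0$. In codimension two, $J$ is locally $[\mathcal O\to\mathcal O^2]$. Then $\operatorname{Sym}^3J=[\mathcal O^3\to\mathcal O^4]$ has injective differential, so again $N=0$.

For a regular zero scheme, it suffices to split $\operatorname{Sym}^3\mathfrak m\to\mathfrak m^3$ equivariantly for $GL_c$, where $\mathfrak m=(x_1,\dots,x_c)\subset k[x_1,\dots,x_c]$. Regularity ensures that this map pulls back to $\operatorname{Sym}^3J\to J^3$.

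Both $\operatorname{Sym}^3\mathfrak m$ and $\mathfrak m^3$ are represented by equivariant free complexes whose term in degree $-j$ is generated in polynomial degree $3+j$. The fibre $N$ has cohomology of finite length, so
$$H^{-i}(N)=H^{-i}R\Gamma_{\mathfrak m}(\operatorname{Sym}^3\mathfrak m)\qquad(i\ge0).$$
The local cohomology of the polynomial ring lies in cohomological degree $c$ and polynomial degrees $\le-c$. So $H^{-i}(N)$ lies in polynomial degrees $\le3+i$.

Thus there are no nonzero equivariant maps from the $j$-th term of the resolution of $\mathfrak m^3$ to $H^{1-j}(N)$. The equivariant group $\operatorname{Ext}^1(\mathfrak m^3,N)$ vanishes, and the splitting exists.

**(2)** Here $\pi^\sharp$ is invertible, and $s^\sharp$ is the inclusion $\mathcal O(-D-E)\to\mathcal O(-D)$. The cone of $\Pi_s^\sharp$ at $g$ is therefore a shift of $R\Gamma(E,g^*\mathbb T_Y(-D))$. Nondegenerate shifted Poisson structures are equivalent to shifted symplectic structures [CPTVV, Theorem 3.2.5; Pr], which gives the claim.

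The same complex is the relative tangent complex of $\operatorname{Map}(D+E,Y)\to\operatorname{Map}(D,Y)$ at $g|_{D+E}$. So it vanishes under Spaide's étaleness hypothesis.

**(3)** A class in $H^j(V)$ gives a Lie map $\langle k[-j]\rangle\to\mathfrak p(F,n-d)$. For even $j$, shifting the weight $r$ part by $[jr]$ is symmetric monoidal. It turns this map into $\langle k\rangle\to\mathfrak p(F,n-d-j)$. ∎

## 7. Proof of Theorem C

Let $G=SL_2$, with Lie algebra $\mathfrak g$. Let $\sum_a e_a\otimes e^a$ be the Casimir tensor defining the Poisson structure on $BG$.

Since $H^{>0}(\mathbb P^2,\mathcal O)=0$, framed bundles whose underlying bundle is trivial form an open substack $F^\circ=G\backslash G^3$. Trivializing the bundle by its third frame identifies $F^\circ$ with $G^2$.

The tangent bundle of $F^\circ$ is $H^1(J)\otimes\mathfrak g$, where $H^1(J)=k^3/k(1,1,1)$. Let $v_1,v_2$ be the images of the first two basis vectors. Then $v_i\otimes\xi$ is the vector field $\xi^{(i)}$ generating left translation on the $i$-th factor.

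*The bivector.* For a perfect complex $N$ on $\mathbb P^2$, Serre duality defines a map, natural in $N$,
$$\kappa_N:H^0(\omega^{-1}\otimes\operatorname{Sym}^2N)\to H^2\big(\operatorname{Sym}^2R\Gamma(N)\big),\qquad\kappa_N(s)(\alpha,\beta)=\int\langle s,\alpha\otimes\beta\rangle .$$
On $F^\circ$, the bivector $\Pi_s$ is $\kappa_J(s)$ tensored with the Casimir tensor.

The resolution $0\to\mathcal O(-3)^2\to\mathcal O(-2)^3\to J\to0$ gives a map $J\to N:=\omega^{\oplus2}[1]$. Its fibre is $\mathcal O(-2)^3$. The fibre of $\omega^{-1}\otimes\operatorname{Sym}^2J\to\omega^{-1}\otimes\operatorname{Sym}^2N$ is an extension of sums of shifts of $\mathcal O(-1)$ and $\mathcal O(-2)$. Both fibres have no cohomology, so $\kappa_J$ is identified with $\kappa_N$.

But $\kappa_N$ is the trace isomorphism $H^2(\omega)\otimes\wedge^2k^2\to\wedge^2k^2$. Hence $\kappa_J$ is an isomorphism from a one-dimensional space onto $\wedge^2H^1(J)$.

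Since $Z$ is finite, $xyz$ lifts to this one-dimensional space, as in §6. The lift is nonzero and therefore unique. Consequently, for some $c\neq0$,
$$\Pi_s|_{F^\circ}=c\sum_ae_a^{(1)}\wedge(e^a)^{(2)}.$$
This is the fusion term of quasi-Poisson geometry [AKM].

*Failure of the Jacobi identity.* Let $u,u'$ be functions on the first factor of $G^2$, and let $h$ be a function on the second. Then $\{u,u'\}=0$, whereas
$$\{u,\{u',h\}\}-\{u',\{u,h\}\}=\pm c^2\sum_{a,b}(e_au)(e_bu')\,[e^a,e^b]h .$$
This is nonzero for suitable $u,u',h$, because $\mathfrak g$ is not abelian.

A $0$-shifted Poisson structure on $F$ would restrict to an ordinary Poisson structure on the smooth variety $F^\circ$. So none has bivector $\Pi_s$. ∎
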